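\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}\def\GG{\mathbb{G}}\def\TT{\mathbb{T}}\def\DD{\mathbb{D}}
\def\cS{\mathcal{S}}\def\cO{\mathcal{O}}\def\cL{\mathcal{L}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\im}{im}

\begin{document}

\title[The Hilbert series of a mirror partner]{Conifold monodromy and the Hilbert series of a mirror partner}
\author{Claude}
\date{Autonomous unpublished manuscript}

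\begin{abstract}
A Laurent polynomial is a \emph{mirror partner} of a Fano manifold if the constant terms of its powers reproduce the regularized quantum period. We show that, for polynomials with positive coefficients, these constant terms determine the Ehrhart function of the dual Newton polytope in every dimension, by an explicit formula in the monodromy of the Picard--Fuchs equation. This is the numerical content of two conjectures in the survey of Kasprzyk and Przyjalkowski. For arbitrary coefficients we determine how the degree can fail to be the expected one. We also prove the formula conjectured by Cheltsov and Przyjalkowski for the number of components of the fiber over infinity.
\end{abstract}
\maketitle

\section{Introduction}\label{SI}

The \emph{period} of a Laurent polynomial $f$ is the series $\pi_f(t)=\sum_{k\geq0}a_kt^k$, where $a_k$ is the constant term of $f^k$. In the approach to Fano classification initiated in \cite{CCGGK}, $f$ is a \emph{mirror partner} of a Fano manifold $X$ when $\pi_f$ is the regularized quantum period of $X$. This is only an identity of power series, but it is expected to force a great deal. Kasprzyk and Przyjalkowski conjecture that $X$ has a $\QQ$-Gorenstein degeneration to the toric variety $X_f$ spanned by the Newton polytope of $f$ \cite[\S4]{KP}, and that any two mirror partners of $X$ are joined by mutations \cite[\S6]{KP}. Either statement would imply that the period determines the anticanonical Hilbert series of $X_f$, which is the Ehrhart series of the dual polytope. This is the invariant by which Laurent polynomials are sorted in the search for new Fano varieties \cite{CHK}. It is preserved by mutations \cite{ACGK}, but as far as we know it has never been recovered from the period itself. (For the related problem of reading off the dimension, see \cite{CKV}.)

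Our main goal is to recover it. For Laurent polynomials with positive coefficients, the usual convention in the subject, Theorem \ref{Tmain} expresses every coefficient of the Ehrhart series through the monodromy of $\pi_f$. There is no restriction on the dimension, and $f$ need not be nondegenerate, reflexive or maximally mutable. Our second goal is to see what survives without positivity. Here the degree of $X_f$ is the expected one divided by an intersection number (Theorem \ref{Tdeg}), which can exceed $1$ (Example \ref{Esigns}). In \S\ref{Sinf} we prove the conjecture of \cite{CP} on the fiber over infinity of a toric Landau--Ginzburg model. It was verified in [loc. cit.] for threefolds, complete intersections and some toric varieties.

Several ingredients have precedents. That monodromy should encode the Hilbert polynomial goes back to Golyshev's work on hypergeometric equations \cite{Go}. For the standard mirror of a toric variety, Abouzaid \cite{Ab} found lattice points as intersections of the positive real locus with its twists, and Iritani \cite{Ir} matched intersection numbers with Euler characteristics. Our way of carrying the positive cycle around a large circle is a variant of the one in \cite{AGIS}, and the positive critical point is Galkin's conifold point \cite{Ga}. As in \cite{BV,Ke}, we obtain the conifold period as the variation of the holomorphic period, and we follow \cite{Ke} in using the pairing of these two to normalize the polarization. What we add is a count valid for all positive $f$ (Theorem \ref{Tcount}), and an irreducibility statement (Theorem \ref{Tirr}) which makes that count a function of $\pi_f$.

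For orientation, we collect the main objects here. Write $f=\sum_{m\in A}c_mx^m$, with $A\subset\ZZ^n$ finite and all $c_m\neq0$. We always assume that $0$ is interior to the Newton polytope $\Delta=\mathrm{conv}(A)$. Call $f$ \emph{positive} if every $c_m$ is a positive real number and $A$ generates $\ZZ^n$.\footnote{This is weaker than the convention of \cite{CKPT} and \cite[\S7]{KP}, where the coefficients are also integral and equal to $1$ at the vertices.}

\subsection*{Lattice points}
Put $h(u):=\max_{m\in A}\langle m,u\rangle$. Up to sign, the dual polytope is $\nabla:=\{u\in\RR^n\mid h(u)\leq1\}$. Set
$$E_f(k):=\#(k\nabla\cap\ZZ^n),\qquad \deg f:=n!\vol(\nabla).$$
As $h$ is integral on $\ZZ^n$, the difference $b_f(k):=E_f(k)-E_f(k-1)$ counts the $v\in\ZZ^n$ with $h(v)=k$. When the vertices of $\Delta$ are primitive, $E_f(k)=h^0(X_f,-kK)$ and $\deg f=(-K_{X_f})^n$.

\subsection*{Periods}
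Let $y(\lambda):=\lambda^{-1}\pi_f(\lambda^{-1})$, let $\cS$ be the span of its analytic continuations, and let $T_\infty$ be the monodromy around a large circle. For $n\geq2$ the monodromy representation on $\cS$ is irreducible, and it preserves a nonzero bilinear form $Q$, unique up to scale.

\subsection*{The conifold period}
For positive $f$, the function $y$ is holomorphic on $|\lambda|>c$ and singular at $c:=\limsup a_k^{1/k}$. Its variation there is $\psi:=(T_c-I)y\in\cS$.

\subsection*{The formula}
For positive $f$ in $n\geq 2$ variables, and $k\geq1$,
\begin{equation}\label{emain}
b_f(k)=\left|\frac{Q(T_\infty^k\psi,\psi)}{Q(y,\psi)}\right|.
\end{equation}
The right-hand side depends only on $\pi_f$.

\subsection*{Summary}
Suppose that $X$ degenerates to $X_g$ for \emph{one} positive mirror partner $g$, as is known for many Fano manifolds (see \S\ref{Shilb}). Then:

(1) For \emph{every} positive mirror partner $f$, we have $E_f(k)=h^0(X,-kK_X)$ for all $k\geq0$.

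(2) For every mirror partner $f$ with complex coefficients, $(-K_X)^n/\deg f$ is a positive integer.

(3) If a positive mirror partner has a log Calabi--Yau compactification, its fiber over infinity has $h^0(X,-K_X)-1$ components.

We stress that these results are numerical. We do not construct the conjectured degenerations or mutations.

\medskip\noindent
Notation: $\GG:=(\CC^\times)^n$, $\Omega:=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}$, and $e^w:=(e^{w_1},\ldots,e^{w_n})$. Intersection numbers are written $\alpha\cdot\beta$. Unless otherwise stated, $n\geq2$.

\section{The pencil of a Laurent polynomial}\label{Spencil}

In this section and the next, the coefficients of $f$ are arbitrary. Each primitive $v\in\ZZ^n$ defines a toric valuation $\ord_v$ of $\CC(\GG)$, with $\ord_v(x^m)=-\langle m,v\rangle$. The log canonical places of a toric pair are exactly the toric valuations (cf. \cite[\S2.1]{Ko}). So a divisorial valuation is of one of two kinds:
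\begin{equation}\label{eval}
\begin{aligned}
&\text{it is some }\ord_v,\text{ and }\ord_v(\Omega)=-1,\ \ \ord_v(1/f)=h(v)>0;\\
&\text{or it is not toric, and }\ord(\Omega)\geq0.
\end{aligned}
\end{equation}

Choose a smooth projective toric compactification of $\GG$ such that $h$ is linear on each cone of the fan. Fix a torus-fixed point $p$, and $v_0\in\RR^n$ in the interior of its cone, so that $e^{sv_0}\to p$ as $s\to+\infty$. Near $p$ a single vertex monomial dominates $f$. Hence in the toric coordinates $z_i$ at $p$,
$$1/f=(\text{unit})\cdot z_1^{h_1}\cdots z_n^{h_n},\qquad\text{with all }h_i>0.$$
Blowing up in the boundary, away from $p$, we obtain a smooth projective $Z\supset\GG$ with simple normal crossing boundary $\partial Z$, on which $f$ extends to a morphism $Z\to\PP^1$. Write $D$ for the reduced fiber over $\infty$, $F_\lambda$ for the fiber over $\lambda\in\CC$, and $F_\lambda^\circ:=F_\lambda\cap\GG$. Let $B\subset\CC$ be a cofinite set over which $Z$ and all strata of $\partial Z$ are smooth. (The fibers need not be connected.) By \eqref{eval}, $\Omega$ has poles only along $D$. So
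$$\omega_\lambda:=\mathrm{Res}_{F_\lambda}\frac{\Omega}{f-\lambda}\qquad(\lambda\in B)$$
is a \emph{holomorphic} form on $F_\lambda$.

We next realize $y$ as a period of $\omega$. Let $\TT\subset\GG$ be the unit torus, $\rho:=\max_\TT|f|$, and
$$\TT_s:=e^{sv_0}\TT,\qquad C:=\textstyle\bigcup_{s\geq0}\TT_s.$$
Then $|f|\to\infty$ uniformly on $\TT_s$, and the closure $\overline C=C\cup\{p\}$ in $Z$ is a cone over $\TT$. Recall the tube map
$$\tau\colon H_{n-1}(F_\lambda^\circ)\cong H_{n+1}(\GG,\GG\setminus F^\circ_\lambda)\to H_n(\GG\setminus F_\lambda^\circ),$$
which is injective because $H_{n+1}(\GG)=0$.

\begin{defn}\label{Dgamma}
For $\lambda\in B$ with $|\lambda|>\rho$, the \emph{torus cycle} $\gamma\in H_{n-1}(F^\circ_\lambda,\ZZ)$ is the intersection product of $C$ with $F_\lambda^\circ$. Equivalently, $\tau(\gamma)=\pm(\TT-\TT_s)$ for $s\gg0$.
\end{defn}

\begin{lem}\label{Lgamma}
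The class $\gamma$ is flat and single-valued on $B\cap\{|\lambda|>\rho\}$. When suitably oriented, it satisfies $\int_\gamma\omega_\lambda=(2\pi\ii)^{n-1}y(\lambda)$.
\end{lem}

\begin{proof}
The cycle $\TT-\TT_s$ is locally independent of $\lambda$, and its class does not depend on $s\gg0$. This gives the first claim. The integral of $\Omega/(\lambda-f)$ over $\TT$ is $(2\pi\ii)^ny(\lambda)$. Its integral over $\TT_s$ is independent of $s\gg0$ and tends to $0$, so it vanishes. Now apply the residue formula.
\end{proof}

Fix a real base point $\lambda_0$ exceeding $\rho$ and the modulus of every point of $\CC\setminus B$. The group $\pi_1(B,\lambda_0)$ acts on
$$H:=H_{n-1}(F_{\lambda_0},\CC)\cong H^{n-1}(F_{\lambda_0},\CC),$$
preserving the intersection form. It also acts on germs of periods at $\lambda_0$, and the map
$$\per\colon\alpha\longmapsto(2\pi\ii)^{1-n}\int_\alpha\omega_\lambda$$
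is equivariant. We keep the name $\gamma$ for the image of the torus cycle in $H$, and let $W\subset H$ be the subrepresentation it generates. Then $\per(\gamma)=y$ and $\per(W)=\cS$; in particular $\gamma\neq0$ in $H$. Finally, $T_\infty$ is the monodromy along the counterclockwise circle $|\lambda|=\lambda_0$, and $N$ is the logarithm of its unipotent part.

\section{Irreducibility}\label{Sirr}

The period sees only a quotient of $W$, and a priori this quotient could lose the intersection numbers we want. We show here that nothing is lost.

We use two standard facts about the degeneration at $\infty$ (see \cite[Ch. 11]{PS}, and \cite[6.2.9]{BBD} for invariant cycles without unipotency):
\begin{itemize}
\item $H$ carries a limiting mixed Hodge structure, with $N^n=0$ and weight-zero part $\im(N^{n-1})$;
\item the specialization map $\mathrm{sp}\colon H^{n-1}(D)\to H$ is a morphism of mixed Hodge structures, with image $\ker(T_\infty-I)$.
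\end{itemize}

\begin{lem}\label{Lline}
$\im(N^{n-1})\cap\ker(T_\infty-I)=\CC\gamma$.
\end{lem}

\begin{proof}
Call the left-hand side $\cL$. By strictness, $\cL$ is the image under $\mathrm{sp}$ of the weight-zero part of $H^{n-1}(D)$. That part has type $(0,0)$, so it injects into $\mathrm{Gr}^0_F H^{n-1}(D)=H^{n-1}(D,\cO_D)$. Since $Z$ is rational and $n\geq2$, we have $H^1(Z,K_Z)=0$. Serre duality and adjunction now give
$$\dim\cL\leq h^0(D,K_D)\leq h^0(Z,K_Z+D)\leq h^0(Z,K_Z+\partial Z)=1,$$
because the logarithmic $n$-forms on $\GG$ are the multiples of $\Omega$.

It remains to see that $\gamma\in\cL$. Let $\DD\subset\PP^1$ be a disk about $\infty$ just large enough to contain $\lambda_0$, and let $Z_\DD$ be its preimage, which retracts onto $D$. The boundary $\TT$ of $\overline C$ lies outside $Z_\DD$. So $\overline C\cap Z_\DD$ is a Borel--Moore cycle of dimension $n+1$, and it defines a class in $H^{n-1}(Z_\DD)$ supported on $\overline C$. Its restriction to $F_{\lambda_0}$ is $\pm\gamma$. Its restriction to $D$ comes from the local cohomology $H^{n-1}_{\{p\}}(D)$, since $\overline C\cap D=\{p\}$.

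We compute this group by Mayer--Vietoris. An intersection of $j$ of the $n$ components through $p$ has local cohomology only in degree $2(n-j)$, and so contributes in total degree $(j-1)+2(n-j)$. This equals $n-1$ only for $j=n$, when the intersection is a point. Thus $H^{n-1}_{\{p\}}(D)$ has weight zero, and $\gamma\in\cL$.
\end{proof}

\begin{thm}\label{Tirr}
The representation $W$ is irreducible and occurs in $H$ with multiplicity one. The map $\per\colon W\to\cS$ is an isomorphism, and $N^{n-1}\neq0$ on $W$. In particular, the minimal differential operator annihilating $\pi_f$ is irreducible.
\end{thm}

\begin{proof}
By Deligne's theorem \cite[4.2.6]{De1}, $H$ is semisimple. Every endomorphism of the representation $H$ commutes with $T_\infty$ and $N$. By Lemma \ref{Lline} it multiplies $\gamma$ by a scalar, and so acts on all of $W$ by that scalar. Applying this to projectors, we see that $W$ is irreducible. Applying it to maps from $W$ to a complement, we see that the multiplicity is one. Since $\per$ is nonzero on $W$, it is injective there. Writing $\gamma=N^{n-1}\alpha$ and projecting $\alpha$ to $W$ shows that $N^{n-1}|_W\neq0$. Finally, $\cS$ is the solution space of the minimal operator of $y$, which has regular singularities.
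\end{proof}

\begin{rem}\label{Rdual}
By \cite[1.13]{De2}, the isotypic decomposition of $H$ is a decomposition of complex variations of Hodge structure, and each irreducible constituent carries a flat nondegenerate Hermitian form. As $\gamma$ is real, $W=\overline W\cong W^\vee$. Hence the intersection form is nondegenerate on $W$, and $W^\perp$ is the sum of the other isotypic components. By Schur's lemma, \emph{every monodromy-invariant bilinear form on $\cS\cong W$ is a multiple of the intersection form}.
\end{rem}

\section{The conifold cycle}\label{Scon}

\textbf{From here until the end of \S\ref{Shilb}, $f$ is positive.} Put $\varphi(w):=f(e^w)$. On $\RR^n$ this function is proper, with positive definite Hessian. It therefore has exactly one real critical point, a nondegenerate minimum (cf. \cite{Ga}). Rescaling the variables by positive reals changes neither $\pi_f$ nor $\Delta$, so we may place the minimum at $0$. With $c:=\varphi(0)=\sum c_m$, we then have the following.

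\begin{itemize}
\item On $\TT$, $|f|\leq c$, so that $\rho=c$. Moreover $\Re f<c$ on $\TT\setminus\{1\}$, because $A$ generates $\ZZ^n$.
\item For real $\lambda>c$, the set $\delta_\lambda:=\{u\in\RR^n\mid\varphi(u)=\lambda\}$ is a smooth sphere, which meets each ray from $0$ once and transversally. Through $u\mapsto e^u$ we regard it as a cycle in $F_\lambda^\circ$, namely the set of positive real points.
\item Since $df\neq0$ along the compact set $\delta_\lambda$, this cycle extends to a continuous family over a complex neighborhood of $(c,\infty)$. This is so even at real points where the fiber is singular elsewhere.
\end{itemize}

Let $T_c$ be the monodromy along the following loop. It runs down the real axis from $\lambda_0$ to $c+\epsilon$, passing just above any points outside $B$, goes once counterclockwise around $c$, and returns the same way. By the last bullet, $\delta:=[\delta_{\lambda_0}]$ is transported to $[\delta_{c+\epsilon}]$ along the first leg.

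\begin{lem}\label{Lcon}
We have $\gamma\cdot\delta=\pm1$ and $(T_c-I)\gamma=\pm\delta$.
\end{lem}

\begin{proof}
The number $\gamma\cdot\delta$ is, up to sign, the intersection number of $C$ with $\delta_{\lambda_0}$ in $\GG$. The positive real points of $C$ form the ray $\RR_{\geq0}v_0$, which meets $\delta_{\lambda_0}$ once. There $C$ has tangent space $\ii\RR^n\oplus\RR v_0$, which is transverse to $\delta_{\lambda_0}$.

For the second claim we use the local Picard--Lefschetz formula for the complement of a hypersurface \cite[Ch. V]{Ph}. Let $\mathbb{B}$ be a small Morse ball about a nondegenerate critical point with value $c$, and let $e\subset\mathbb B$ be the thimble over $[c,c+\epsilon]$. Let $\Gamma$ be a compact $n$-cycle in $\GG\setminus F^\circ_{c+\epsilon}$ which, outside the interior of $\mathbb B$, avoids $\{|f-c|\leq\epsilon\}$. The formula says that, as $\lambda$ goes around $|\lambda-c|=\epsilon$, we may carry $\Gamma$ along by a family of cycles which is constant outside $\mathbb B$, and that it returns as
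$$\Gamma\pm(\Gamma\cdot e)\,\tau(\partial e).$$

Take the critical point $1\in\GG$ and $\Gamma=\TT$. The hypothesis holds for small $\epsilon$ by the first bullet. The thimble is the real ball $e=\{u\in\RR^n\mid\varphi(u)\leq c+\epsilon\}$, with $\partial e=\delta_{c+\epsilon}$, and it meets $\TT$ transversally in one point. The torus $\TT_s$ for $s\gg0$ does not move at all. So $\tau(\gamma)=\pm(\TT-\TT_s)$ changes by $\pm\tau(\delta)$, and $\tau$ is injective.
\end{proof}

It follows that $\delta\in W$, and that
\begin{equation}\label{epsi}
\psi:=(T_c-I)y=\pm\per(\delta)\neq0.
\end{equation}
So $y$ is singular at $c$, while it is holomorphic for $|\lambda|>c$. Thus $c=\limsup a_k^{1/k}$ is determined by $\pi_f$. So is $\psi$, which is real-analytic on $(c,\infty)$ and does not depend on the detours.

\begin{rem}\label{Rnotrefl}
We do not claim that $T_c$ has rank one monodromy, meaning $\mathrm{rk}(T_c-I)=1$. The fiber $F_c$ may have other singularities, in $\GG$ or on the boundary, which $\TT$ does not meet. This is why \eqref{emain} is phrased in terms of $Q$ rather than $T_c$ alone.
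\end{rem}

\section{Intersections = lattice points}\label{Scount}

We now carry $\delta$ around the large circle $k$ times and intersect the result with $\delta$. Each point moves inside the complex line through it in logarithmic coordinates. This makes the count exact, however degenerate $f$ may be.

\begin{thm}\label{Tcount}
For every $k\geq1$ we have $T_\infty^k\delta\cdot\delta=\pm\, b_f(k)$, with a sign depending only on $n$.
\end{thm}

\begin{proof}
We may replace $\lambda_0$ by any larger real number $R$. Fix $k$ and put $L:=\log R$. All implied constants below depend only on $f$ and $k$.

\emph{Step 1: transport.} For $u\in\delta_R$, the numbers $p_m:=c_me^{\langle m,u\rangle}/R$ are positive with sum $1$, and $\langle m,u\rangle=L+\log(p_m/c_m)$. All $p_m$ are at most $1$ and one of them is at least $1/\#A$, so
\begin{equation}\label{ehu}
h(u)=L+O(1).
\end{equation}
Consider the entire function
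$$G_u(\zeta):=\frac1R\,\varphi\Big(\big(1+\tfrac\zeta L\big)u\Big)=e^\zeta\sum_{m\in A}p_m\Big(\frac{p_m}{c_m}\Big)^{\zeta/L}.$$
For $0<p\leq1$ and complex $|\varepsilon|\leq\frac12$, we have $|p^{1+\varepsilon}-p|\leq|\varepsilon|\,p^{1/2}|\log p|\leq|\varepsilon|$. Therefore
$$G_u(\zeta)=e^\zeta\big(1+O(1/L)\big),$$
uniformly for $u\in\delta_R$ and $|\zeta|\leq2\pi k+1$.

Take $R$ large and $\theta\in[0,2\pi k]$. By Rouch\'e's theorem, the equation $G_u(\zeta)=e^{\ii\theta}$ has exactly one root $\zeta(u,\theta)$ in the disk $|\zeta-\ii\theta|<1$. This root is simple, hence smooth in $(u,\theta)$, and it equals $\ii\theta+O(1/L)$. Also $\zeta(u,0)=0$. So
$$u\longmapsto\exp\Big(\big(1+\tfrac{\zeta(u,\theta)}L\big)u\Big)$$
is a continuous family of maps $\delta_R\to F^\circ_{Re^{\ii\theta}}$, starting from the inclusion. At $\theta=2\pi k$ it represents $T^k_\infty\delta$. We write this final map as
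$$\Psi(u)=e^{\sigma(u)u},\qquad\sigma(u):=1+\zeta(u,2\pi k)/L.$$

\emph{Step 2: the intersection points.} The point $\Psi(u)$ lies on $\delta_R$ exactly when its coordinates are positive reals, that is, when
$$\Im\sigma(u)\cdot u=2\pi v\quad\text{for some }v\in\ZZ^n.$$
Here $\Im\sigma(u)=(2\pi k+O(1/L))/L$ is positive. So $v$ is a positive multiple of $u$, and \eqref{ehu} gives $h(v)=k+O(1/L)$. As $h(v)$ is an integer, $h(v)=k$ for large $R$.

Conversely, let $v\in\ZZ^n$ have $h(v)=k$, and let $u=sv$ be the point of $\delta_R$ on its ray. By \eqref{ehu}, $sk=L+O(1)$. Put $\zeta:=2\pi\ii L/s$, so that $\zeta=2\pi\ii k+O(1/L)$. Then
$$(1+\zeta/L)u=u+2\pi\ii v,$$
and so $G_u(\zeta)=1$ \emph{exactly}. By uniqueness of the root, $\zeta=\zeta(u,2\pi k)$. Hence $\Psi(u)=e^u\in\delta_R$.

Distinct lattice points with $h(v)=k$ lie on distinct rays. So $\Psi^{-1}(\delta_R)$ consists of exactly $b_f(k)$ points, and $\Psi(u)=e^u$ at each of them.

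\emph{Step 3: the signs.} At such a point $u$, let $V\subset\RR^n$ be the tangent space to $\delta_R$. In logarithmic coordinates, the tangent space to $F^\circ_R$ is $V\otimes\CC$, and it does not contain $u$. For $\xi\in V$, the vector
$$d\Psi(\xi)=\sigma(u)\,\xi+d\sigma(\xi)\,u$$
lies in $V\otimes\CC$, which forces $d\sigma(\xi)=0$. Thus $d\Psi$ is multiplication by the scalar $\sigma(u)$, which lies in the upper half-plane. Deforming $\sigma(u)$ to $\ii$, we see that the intersection is transverse, with the sign of $\ii V\oplus V$ in $V\otimes\CC$. This sign depends only on $\dim V=n-1$.
\end{proof}

\section{The Hilbert series}\label{Shilb}

Putting the last three sections together gives the main result.

\begin{thm}\label{Tmain}
Let $f$ be positive, and let $Q$ be any nonzero monodromy-invariant bilinear form on $\cS$. Then $Q(y,\psi)\neq0$, and for all $k\geq0$
$$E_f(k)=1+\sum_{j=1}^k\left|\frac{Q(T_\infty^j\psi,\psi)}{Q(y,\psi)}\right|.$$
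\end{thm}

\begin{proof}
By Theorem \ref{Tirr} and Remark \ref{Rdual}, $\per$ identifies $Q$ with a nonzero multiple of the intersection form on $W$. It sends $\gamma$ to $y$ and, by \eqref{epsi}, $\delta$ to $\pm\psi$. So the $j^{\text{th}}$ summand is $|T^j_\infty\delta\cdot\delta|/|\gamma\cdot\delta|$. By Lemma \ref{Lcon} and Theorem \ref{Tcount}, this is $b_f(j)$.
\end{proof}

\begin{cor}\label{Cehr}
If $f$ and $g$ are positive and $\pi_f=\pi_g$, then they have the same number of variables, and $E_f=E_g$. Here polynomials in one variable are allowed.
\end{cor}

\begin{proof}
If both have at least two variables, then $E_f=E_g$ by the Theorem, and the number of variables is the order of growth of this function. In general, replace $f$ by $f(x)+f(x')$ in twice as many variables, and similarly for $g$. The new period is determined by the old one, and the new dual polytope is $\nabla\times\nabla$. So $E_f^2=E_g^2$.
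\end{proof}

\begin{example}\label{EP1P1}
Take $f=x_1+x_1^{-1}+x_2+x_2^{-1}$, the standard mirror partner of $\PP^1\times\PP^1$. Then $c=4$ and $y=\lambda^{-1}\mathsf F(z)$, where $\mathsf F={}_2F_1(\frac12,\frac12;1;\,\cdot\,)$ and $z=16/\lambda^2$. Near $z=1$, the function $\mathsf F(z)+\frac1\pi\mathsf F(1-z)\log(1-z)$ is holomorphic. This gives $\psi=-2\ii\lambda^{-1}\mathsf F(1-z)$. The same identity with $z$ and $1-z$ exchanged gives $T_\infty\psi=\psi+8y$. Since $Q$ is skew, \eqref{emain} reads $b_f(k)=8k$. Hence $E_f(k)=(2k+1)^2$, as it should be.
\end{example}

We turn to the consequences for Fano manifolds.

\begin{defn}\label{Dmodel}
A \emph{positive toric model} of a Fano manifold $X$ is a positive mirror partner $g$, whose Newton polytope has primitive vertices, such that $X$ has a $\QQ$-Gorenstein degeneration to $X_g$.
\end{defn}

In such a degeneration $\chi(-kK)$ is constant and the higher cohomology vanishes, so
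\begin{equation}\label{eqG}
h^0(X,-kK_X)=E_g(k)\qquad(k\geq0).
\end{equation}
This is all we use. Positive toric models are known for toric Fano manifolds, del Pezzo surfaces, Fano complete intersections in projective space, and Fano threefolds with very ample anticanonical class; see \cite{Gi,ILP,CCGK,KKPS} and \cite[\S4]{KP}.\footnote{For threefolds one takes Minkowski polynomials. Their exponents include all lattice points on the edges of a reflexive polytope, and these generate $\ZZ^3$ by \cite{HN}.} Corollary \ref{Cehr} and \eqref{eqG} give at once

\begin{cor}\label{Cfano}
Suppose that $X$ has a positive toric model.

\textup{(i)} Every positive mirror partner $f$ of $X$ has $\dim X$ variables, and $E_f(k)=h^0(X,-kK_X)$ for all $k\geq0$.

\textup{(ii)} If $X'$ also has a positive toric model, and has the same quantum period as $X$, then $X$ and $X'$ have the same dimension and the same anticanonical Hilbert series.
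\end{cor}

One consequence needs no model at all. The polytope $\nabla$ is only rational, so $E_f$ is a priori a quasi-polynomial.

\begin{cor}\label{Cpoly}
If $f$ is a positive mirror partner of any Fano manifold, then $E_f$ is a polynomial.
\end{cor}

\begin{proof}
Put $\vartheta:=t\frac d{dt}$. The quantum period $\sum a_kt^k/k!$ is a coordinate of a solution of the quantum differential equation. This is a system $\vartheta s=M(t)s$ with $M$ polynomial and $M(0)$ nilpotent. So the quantum period is killed by an operator $\sum_jt^jP_j(\vartheta)$ in which $P_0\neq0$ has only integer roots. Then $\pi_f$ is killed by
$$\textstyle\sum_jt^jP_j(\vartheta)(\vartheta+1)\cdots(\vartheta+j).$$
The minimal operator of $\pi_f$ is a right factor of this one, so its exponents at $t=0$ are roots of $P_0$. As it is regular singular there, $T_\infty$ is unipotent on $\cS\cong W$. Hence $T_\infty^k\delta\cdot\delta$ is a polynomial in $k$. By Theorem \ref{Tcount} so is $b_f(k)$ for $k\geq1$, and therefore so is $E_f(k)$ for $k\geq 0$. (For $n=1$, apply this to the mirror partner $f(x)+f(x')$ of the square of the manifold; a quasi-polynomial with positive values and polynomial square is a polynomial.)
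\end{proof}

\section{Arbitrary coefficients}\label{Sarb}

Now let $f$ have complex coefficients. There is no longer a positive cycle, but $\deg f$ can still be read from the growth of the $L^2$ norm of $\omega$ (compare \cite{BJ}). Write $x=e^{u+\ii\theta}$, and put
$$d\mu:=(2\pi)^{-n}\,du\,d\theta,\qquad\nu_f(R):=\mu\{|f|\leq R\}.$$
For a holomorphic $(n-1)$-form $\eta$ on $F_\lambda$, set $\|\eta\|^2:=|\int_{F_\lambda}\eta\wedge\bar\eta|$. By Fubini's theorem there is a constant $\kappa_n>0$, depending only on $n$, such that
\begin{equation}\label{efub}
\int_{|f|\leq R}|q|^2\,d\mu=\kappa_n\int_{|\lambda|\leq R}\|q\,\omega_\lambda\|^2\,|d\lambda\wedge d\bar\lambda|
\end{equation}
for every measurable function $q$ on $\GG$ (with the norm extended in the obvious way).

\begin{lem}\label{Lvol}
With $L=\log R$, we have $\nu_f(R)=\vol(\nabla)L^n+O(L^{n-1})$.
\end{lem}

\begin{proof}
Put $K:=\log\sum|c_m|$. If $h(u)\leq L-K$, then $|f(e^{u+\ii\theta})|\leq R$ for all $\theta$. This accounts for the main term.

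For the rest, we claim that there are $a,K'>0$ with the following property. If $P(\theta)=\sum_{m\in A}P_me^{\ii\langle m,\theta\rangle}$ has $\max|P_m|=1$, then $\{|P|\leq\epsilon\}$ has measure at most $K'\epsilon^a$. Indeed, choose $w\in\ZZ^n$ taking distinct values on $A$. On each circle $\theta+\RR w$, $|P|$ is the modulus of a polynomial in $z\in S^1$ of bounded degree, with largest coefficient of modulus $1$. This modulus is at least a fixed multiple of $\prod|z-r|$, taken over the roots with $|r|\leq2$. The claim follows on each circle, and then by averaging.

The largest term of $f(e^{u+\ii\theta})$ has modulus comparable to $e^{h(u)}$. So where $h(u)=L+s$, the proportion of $\theta$ with $|f|\leq R$ is $O(e^{-as})$. The region $s\geq-K$ thus contributes $O(\int_{-K}^\infty(L+s)^{n-1}e^{-as}ds)=O(L^{n-1})$.
\end{proof}

\begin{lem}\label{Lomega}
Under Poincar\'e duality, the class of $\omega_\lambda$ lies in \textup{(}the flat transport of\textup{)} $W$.
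\end{lem}

\begin{proof}
By Remark \ref{Rdual}, the projection onto $W^\perp$ is flat and respects the Hodge decomposition. It therefore takes $\omega$ to a holomorphic family $\omega'$ of holomorphic forms, and $\|\omega'_\lambda\|\leq\|\omega_\lambda\|$ by orthogonality. Write $\omega'=q\,\omega$, with $q$ holomorphic on $\GG\cap f^{-1}(B)$. By \eqref{efub},
$$\int_{|f|\leq R}|q|^2\,d\mu\leq\nu_f(R)=O(L^n).$$
So $q$ is locally square-integrable, and extends to a holomorphic function $\sum q_mx^m$ on $\GG$. Integrating over $h(u)\leq L-K$ and using Parseval's identity, we get
$$|q_m|^2\int_{(L-K)\nabla}e^{2\langle m,u\rangle}du=O(L^n).$$
For $m\neq0$ the integral grows exponentially in $L$, so $q_m=0$. Thus $q$ is constant. Since $\int_\gamma\omega'=0$ while $\int_\gamma\omega\not\equiv0$, that constant is $0$.
\end{proof}

\begin{thm}\label{Tdeg}
Let $g$ be positive and $f$ arbitrary, with $\pi_f=\pi_g$. Then $f$ and $g$ have the same number of variables, and
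$$\deg g=\mathsf m\cdot\deg f,\qquad\text{where }\ \mathsf m:=|\gamma\cdot(T_c-I)\gamma|\in\ZZ_{>0}$$
is computed in the pencil of $f$. In particular, if $X$ has a positive toric model, then $(-K_X)^n/\deg f$ is a positive integer for every mirror partner $f$ of $X$.
\end{thm}

\begin{proof}
Use a common $B$, base point and loop $T_c$ for the two pencils. By Theorem \ref{Tirr}, $W_f\cong\cS\cong W_g$, with the two torus cycles corresponding to $y$. The number of variables is the size of the largest Jordan block of $N$ on $\cS$, so it is the same for both.

By Remark \ref{Rdual}, the intersection forms $Q_f$ and $Q_g$ on $\cS$ are nondegenerate and proportional. We have $|Q_f(y,\psi)|=\mathsf m$ by definition, and $|Q_g(y,\psi)|=1$ by Lemma \ref{Lcon}. So $\mathsf m>0$ and $Q_f=\pm\mathsf m\,Q_g$.

Choose a basis $y_1,\ldots,y_r$ of $\cS$ consisting of analytic continuations of $y$. In either pencil, these are the periods over integral cycles forming a basis of $W$. Let $M$ be the Gram matrix of these cycles. By Lemma \ref{Lomega} and the Riemann bilinear relations,
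$$\|\omega_\lambda\|^2=(2\pi)^{2n-2}\Big|\sum_{i,j}(M^{-1})_{ij}\,y_i(\lambda)\,\overline{y_j(\lambda)}\Big|$$
for $\lambda\in B$. Since $M_f=\pm\mathsf mM_g$, the norm squared for $g$ is $\mathsf m$ times that for $f$. By \eqref{efub}, $\nu_g(R)=\mathsf m\,\nu_f(R)$, and Lemma \ref{Lvol} gives $\deg g=\mathsf m\deg f$. The last assertion follows from \eqref{eqG}.
\end{proof}

\begin{example}\label{Esigns}
The integer $\mathsf m$ need not be $1$, even if $A$ generates $\ZZ^n$ and $\Delta$ is reflexive. Take
$$f=x_2\,(x_1^2+x_1-1-x_1^{-1})+x_2^{-1}(x_1^{-1}-1).$$
The product of the two brackets is $-(x_1-x_1^{-1})^2$. So $a_{2k}=\binom{2k}k^2$ and $a_{2k+1}=0$, and $f$ is a mirror partner of $\PP^1\times\PP^1$. The vertices of $\Delta$ are $(2,1)$, $(-1,1)$, $(-1,-1)$ and $(0,-1)$. Those of $\nabla$ are $(0,1)$, $(-1,0)$, $(0,-1)$ and $(1,-1)$. Hence $\deg f=4$, and $\mathsf m=2$.

It follows that $\PP^1\times\PP^1$ has no $\QQ$-Gorenstein degeneration to $X_f$. By \cite{ACGK}, $f$ is not related by mutations to the polynomial of Example \ref{EP1P1}. So positivity cannot be dropped from Corollary \ref{Cehr}, and the two conjectures recalled in \S\ref{SI} fail if arbitrary signs are allowed.
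\end{example}

\section{The fiber over infinity}\label{Sinf}

A \emph{log Calabi--Yau compactification} of $f$ is a smooth complete variety $Y\supset\GG$ on which $f$ extends to a morphism $\bar f\colon Y\to\PP^1$, with $-K_Y\sim\bar f^*(\infty)$. Cheltsov and Przyjalkowski conjectured that, for a toric Landau--Ginzburg model of $X$, the fiber $\bar f^{-1}(\infty)$ has $h^0(X,-K_X)-1$ irreducible components \cite{CP}. The first step uses only \eqref{eval}, and it needs neither positivity nor a reflexive polytope.

\begin{thm}\label{Tinf}
In any log Calabi--Yau compactification of any $f$, the fiber over $\infty$ is reduced. Its components are the toric divisors $\ord_v$ with $h(v)=1$, so there are $E_f(1)-1$ of them.
\end{thm}

\begin{proof}
Let $\eta$ be a rational $n$-form with divisor $-\bar f^*(\infty)$. Then $\Omega/\eta$ is a unit on $\GG$, hence a multiple of a monomial $x^m$. By \eqref{eval}, $\Omega$ has no poles on $\bar f^{-1}(\CC)$, so $x^m$ is regular there. As $\bar f$ is proper, $x^m$ is algebraic over $\CC(f)$. If $m\neq0$, then $f$ is algebraic over $\CC(x^m)$, and so is a Laurent polynomial in a single monomial. This is impossible, since $\dim\Delta\geq2$. Therefore
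$$\mathrm{div}(\Omega)=-\bar f^*(\infty).$$

Thus $\Omega$ has a pole along each component of the fiber. By \eqref{eval}, such a component is some $\ord_v$, and comparing orders gives $h(v)=1$. In particular it has multiplicity one.

Conversely, suppose that $h(v)=1$. Then $v$ is primitive. If $\ord_v$ were not a divisor on $Y$, it would have discrepancy $a>0$ over $Y$. But then $-1=\ord_v(\Omega)=a-h(v)=a-1$, which is absurd.
\end{proof}

\begin{cor}\label{Cinf}
Let $f$ be a mirror partner of a Fano manifold $X$, with a log Calabi--Yau compactification $Y$. Suppose that either

\textup{(a)} the vertices of $\Delta$ are primitive and $X$ has a $\QQ$-Gorenstein degeneration to $X_f$; or

\textup{(b)} $f$ is positive and $X$ has some positive toric model.

\noindent Then the fiber of $Y$ over $\infty$ has $h^0(X,-K_X)-1$ irreducible components.
\end{cor}

\begin{proof}
We need $E_f(1)=h^0(X,-K_X)$. In case (a) this follows as in \eqref{eqG}. In case (b) it is Corollary \ref{Cfano}(i).
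\end{proof}

\begin{rem}\label{Rlast}
Case (a) is the conjecture of \cite{CP}, with the toric degeneration understood in the $\QQ$-Gorenstein sense of \cite[\S4]{KP}. In case (b) no degeneration to $X_f$ is assumed. Smoothness of $Y$ entered only through the inequality $a>0$, so both results hold when $Y$ has terminal singularities. For positive $f$, combining Theorems \ref{Tmain} and \ref{Tinf} gives the number of components directly from the period, as $|Q(T_\infty\psi,\psi)/Q(y,\psi)|$.
\end{rem}

\end{document}
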